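\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathsf b}
\newcommand{\rr}{\mathsf r}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{assump}{Assumption $\mathbf{A_0}$}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Minimax Optimal Certification of Quantum Gibbs States\\ at Any Fixed Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
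\maketitle

\begin{abstract}
We determine the number of copies needed to certify the Gibbs state of a bounded-degree Hamiltonian. Let the Hamiltonian be an unknown combination, with bounded coefficients, of $k$ known Pauli terms of bounded weight. At every fixed temperature, $\Theta(\sqrt k/\epsilon^2)$ copies are necessary and sufficient to decide whether its Gibbs state equals a given one or is $\epsilon$-far from it in trace norm. For separation $\epsilon$ in relative entropy the answer is $\Theta(\sqrt k/\epsilon)$. No logarithmic factor is lost, and neither a lattice structure nor decay of correlations is assumed. The test applies one fixed randomized measurement to each copy separately, while the lower bound allows collective measurements. This answers, for bounded degree and fixed temperature, a question of Bluhm et al.\ on the optimal complexity of Gibbs state certification. The bounds that follow from earlier work are at least linear in $k$. The test is built from quasi-local Stein observables whose covariance matrix remains bounded even under long-range order, preconditioned by a Jacobian estimated from held-out copies.
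\end{abstract}

\section{Introduction}
Let $P_1,\dots,P_k$ be known Pauli strings on $n$ qubits. For $h\in\Theta:=[-\beta,\beta]^k$, set
$$H(h):=\sum_{a=1}^k h_aP_a,\qquad \rho_h:=e^{-H(h)}/\tr e^{-H(h)},$$
so that $\beta$ plays the role of the inverse temperature. Given copies of $\rho_h$ with $h$ unknown, certification is the problem of testing
$$\mathsf H_0:\rho_h=\rho_{h^0}\quad\text{vs.}\quad \mathsf H_1:\rho_h\text{ is far from }\rho_{h^0},$$
where $h^0\in\Theta$ is known. For arbitrary states and trace distance $\epsilon$, the task takes $\Theta(2^n/\epsilon^2)$ copies \citep{OW15,BOW19}. \citet{Anshu22} asked whether Gibbs states can be certified efficiently. \citet{Bluhm26} showed that they can, by an argument that uses $\widetilde O(\beta^2k^2/\epsilon^4)$ copies, and left open the question: ``What is the optimal sample-complexity of certifying local Gibbs states?'' The classical version, identity testing of Ising models, was introduced by \citet{DDK19}.

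One can also certify by learning $h$. Hamiltonian learning from Gibbs states was developed by \citet{AAKS21}, \citet{HKT22}, \citet{BLMT24} and \citet{CAN25}, and more recently by \citet{Berg26}, \citet{WYC26}, \citet{Yang26} and \citet{DL26}. On lattices, the algorithm of \citet{CAN25} leads to a test with $\widetilde O(k^2/\epsilon^2)$ copies. A volume-independent lower bound on the Hessian of the log-partition function, as in the preprint arXiv:2612.44463, shows that comparing empirical Pauli means succeeds with $O(k/\epsilon^2)$ copies. We know of no earlier bound that is sublinear in $k$ at all temperatures. Yet classical product distributions on $k$ bits can be tested with $O(\sqrt k/\epsilon^2)$ samples \citep{CDKS17}. Three obstacles stand in the way of this rate for Gibbs states.
\begin{itemize}
\item[\textsf{(I)}] At low temperature the covariance matrix of the terms $P_a$ can have an eigenvalue of order $k$. The squared error of their empirical means over $m$ copies then fluctuates by $k/m$ rather than $\sqrt k/m$.
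\item[\textsf{(II)}] Imaginary-time evolution does not preserve locality. On graphs of exponential growth, even the exponential tails of the usual smoothed evolutions need not be summable.
\item[\textsf{(III)}] The observables to be estimated overlap and do not commute, and the noise of a joint measurement may restore the large eigenvalue in \textsf{(I)}.
\end{itemize}
We overcome all three under the sole assumption that the terms have bounded weight and that each overlaps a bounded number of others. This covers the following settings.

\begin{example}[Lattice spin systems]
Heisenberg and transverse-field Ising models on $\mathbb Z^D$ with site-dependent couplings, including their critical and ordered phases.
\end{example}
\begin{example}[Expanders]
Spin glasses on sparse random graphs, and Hamiltonians of quantum LDPC codes with local perturbations.
\end{example}
\begin{example}[Classical models]
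If every $P_a$ is a product of Pauli $Z$ operators, then $\rho_h$ is a binary Markov random field on a known graph of bounded degree.
\end{example}

\subsection{Minimax framework}
Let $D(\rho\|\sigma):=\tr\rho(\log\rho-\log\sigma)$ and $\mu_a(h):=\tr(\rho_hP_a)$. Write $\Delta:=h-h^0$. The symmetrized relative entropy is
\begin{equation}\label{eq:J}
J:=D(\rho_h\|\rho_{h^0})+D(\rho_{h^0}\|\rho_h)=-\Delta^\top\big(\mu(h)-\mu(h^0)\big).
\end{equation}
By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\tfrac12\norm{\rho_h-\rho_{h^0}}_1^2\le D(\rho_h\|\rho_{h^0})\le J .
\end{equation}
Let $N_{\rm tr}(\epsilon)$ be the least $N$ with the following property. For every $h^0\in\Theta$, some measurement on $N$ copies accepts $\rho_{h^0}$ with probability at least $2/3$, and rejects with probability at least $2/3$ every $\rho_h$, $h\in\Theta$, with $\norm{\rho_h-\rho_{h^0}}_1\ge\epsilon$. Define $N_D(\epsilon)$ and $N_J(\epsilon)$ in the same way, with separation $D(\rho_h\|\rho_{h^0})\ge\epsilon$ and $J\ge\epsilon$, respectively.

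\subsection{Contributions}
\emph{(i)} We show that $N_{\rm tr}(\epsilon)\asymp\sqrt k/\epsilon^2$ and $N_D(\epsilon)\asymp N_J(\epsilon)\asymp\sqrt k/\epsilon$ at every fixed temperature (Theorems~\ref{thm:upper} and~\ref{thm:lower}, Corollary~\ref{cor:main}). The test estimates the inner product in \eqref{eq:J} from independent estimates of its two factors. If these have covariance matrices $\Sigma_1/m$ and $\Sigma_2/m$, the null variance is $\tr(\Sigma_1\Sigma_2)/m^2\le\norm{\Sigma_1}\tr(\Sigma_2)/m^2$. So only one of the two matrices needs a bounded operator norm, which avoids \textsf{(I)}.

\smallskip\noindent
\emph{(ii)} To estimate $\Delta$ in this way, we construct observables that have mean zero, bounded covariance, a coercive Jacobian and faster than exponential spatial decay (Proposition~\ref{pro:stein}). This deals with \textsf{(II)}. They are quantum counterparts of the Stein features used in goodness-of-fit testing \citep{CSG16,LLJ16}. Their starting point is the Gaussian-filtered Kubo--Martin--Schwinger (KMS) identity of \citet{CKG23} and \citet{CAN25}. Other observables with vanishing thermal mean are used for learning by \citet{Berg26}, \citet{WYC26} and \citet{DL26}. Our additions are the covariance bound and a second filter that makes the Jacobian coercive on every graph of bounded degree.

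\smallskip\noindent
\emph{(iii)} We give a single-copy measurement that estimates all these observables at once, without bias and with bounded covariance (Proposition~\ref{pro:meas}). This deals with \textsf{(III)}.

\section{Definitions \& notation}
The \emph{interaction graph} has vertex set $[k]$, and joins $a\ne b$ when the supports of $P_a$ and $P_b$ intersect. Its graph distance is $\dist$. We assume the following throughout.
\begin{assump}
The $P_a$ are distinct non-identity Pauli strings, each acting on at most $\ell$ qubits. The interaction graph has maximum degree at most $d\ge1$.
\end{assump}
Constants $c,C>0$, and those implicit in $\asymp$, depend only on $(\beta,d,\ell)$. Subscripts indicate any further dependence. Put $V:=d+1$, so that a ball of radius $r$ contains at most $V^r$ terms. Let $\Lambda(a,r)$ be the union of the supports of the terms within distance $r$ of $a$. Then $\Lambda(a,r)\cap\Lambda(b,r')=\emptyset$ whenever $\dist(a,b)>r+r'+1$. The vector $h^{a,r}$ is $h$ with the coordinates outside this ball set to zero. We put
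$$w_{ab}:=V^{-2\dist(a,b)}.$$
Since $\sum_bw_{ab}\le2$, a matrix with entries bounded by $Cw_{ab}$ has norm at most $2C$ on every $\ell_p$. We call this the \emph{Schur bound}.

For an operator $O$, $\norm O$ is the operator norm, $\av O_h:=\tr(\rho_hO)$, $\norm O_h:=\av{O^\dagger O}_h^{1/2}$ and $\tau^h_t(O):=e^{itH(h)}Oe^{-itH(h)}$. We drop $h$ when it is fixed, and write $\partial_b:=\partial/\partial h_b$. Matrix elements $O_{lj}$ refer to an eigenbasis of $H(h)$, with energies $E_j$ and Gibbs weights $\lambda_j$. In sums over $j,l$ we write $\omega:=E_l-E_j$, so that $\lambda_l=\lambda_je^{-\omega}$ and $\tau_t(O)_{lj}=e^{it\omega}O_{lj}$. Finally, $\hat f(\omega):=\int f(t)e^{it\omega}dt$.

\section{Certification via Stein observables}
Let $g$ be the density of $N(0,s^2)$, $0<s\le1$, viewed as an entire function. For a single-qubit Pauli operator $A$, define
$$X_A:=\int g(t)\,\tau_t(A)\,dt,\qquad Y_A:=\int g(t-i)\,\tau_t(A)\,dt .$$
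Let $\mathcal A_a$ be the set of single-qubit Paulis on the support of $P_a$, and put $B_{a,A}:=[P_a,A]^\dagger$. Let $\kappa$ be a polynomial times a Gaussian. The \emph{Stein observables} $\phi_a(h)$ are given by
\begin{equation}\label{eq:def}
\psi_a:=\sum_{A\in\mathcal A_a}\big(X_AB_{a,A}-B_{a,A}Y_A\big),\qquad
\Phi_a:=\int\kappa(t)\,\tau_t(\psi_a)\,dt,\qquad
\phi_a:=\tfrac12(\Phi_a+\Phi_a^\dagger).
\end{equation}

\begin{proposition}\label{pro:stein}
There are $s$, $\kappa$ and $c_0>0$, depending only on $(\beta,d,\ell)$, such that the following hold for all $h\in\Theta$ and $x\in\R^k$.
\begin{itemize}
\item[(i)] $\av{\phi_a(h)}_h=0$.
\item[(ii)] $\norm{\sum_ax_a\phi_a(h)}_h\le C\norm x_2$.
\item[(iii)] $\sum_{a,b}x_ax_b\av{\partial_b\phi_a(h)}_h\ge c_0\norm x_2^2$.
\item[(iv)] $\phi_a=\sum_{r=0}^k\phi_{a,r}$, where $\phi_{a,r}(h)$ is Hermitian, is supported on $\Lambda(a,r)$ and depends only on $h^{a,r}$. For every $K\ge1$ and all $b,c$,
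$$\norm{\phi_{a,r}}+\norm{\partial_b\phi_{a,r}}+\norm{\partial_b\partial_c\phi_{a,r}}\le C_KK^{-r}.$$
\end{itemize}
\end{proposition}

The tester uses the observables at $h^0$, and the state is $\rho_h$. Define
$$u_a:=\av{\phi_a(h^0)}_h,\qquad M_{ab}:=\av{\partial_b\phi_a(h^0)}_h,\qquad \rr:=u+M\Delta .$$
The next result shows that $-M^{-1}u$ approximates $\Delta$ when $\Delta$ is small.

\begin{proposition}\label{pro:lin}
For all $h,h^0\in\Theta$ and $x\in\R^k$:
\begin{itemize}
\item[(i)] $\norm\rr_2\le C\norm\Delta_\infty\norm\Delta_2$, and $\norm\rr_p\le C\norm\Delta_{2p}^2$ for every $p\ge1$.
\item[(ii)] $\norm{\sum_ax_a\phi_a(h^0)}_h\le C(1+\norm\Delta_2)\norm x_2$.
\item[(iii)] There are constants $\delta_0,c_1>0$ such that $\norm\Delta_\infty\le\delta_0$ implies $x^\top Mx\ge2c_1\norm x_2^2$ and $\norm u_2\ge c_1\norm\Delta_2$.
\end{itemize}
\end{proposition}

Alternatives with $\norm\Delta_\infty>\delta_0$ are visible locally. This is a qualitative form of the local identifiability theorem of \citet{CAN25}, and we include a short proof for completeness. Let $\mathcal Q_R$ be the set of Pauli strings supported on some $\Lambda(a,R)$.

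\begin{proposition}\label{pro:ident}
There are constants $R\ge2$ and $\eta>0$ such that $\norm\Delta_\infty>\delta_0$ implies $|\av Q_h-\av Q_{h^0}|>\eta$ for some $Q\in\mathcal Q_R$.
\end{proposition}

Note that $|\mathcal Q_R|\le Ck$ and $P_a\in\mathcal Q_R$. All the quantities above can be estimated together.

\begin{proposition}\label{pro:meas}
There is a measurement on one copy, depending only on $h^0$ and the terms, with outcome $(Z,G,U)\in\R^k\times\R^{k\times k}\times\R^{\mathcal Q_R}$. It always satisfies $|Z_a|\le C$, $|U_Q|\le C$ and $|G_{ab}|\le Cw_{ab}$. In the state $\rho_h$,
$$\E Z=u,\qquad \E G=M,\qquad \E U_Q=\av Q_h,\qquad \E(x^\top Z)^2\le C(1+\norm\Delta_2^2)\norm x_2^2\quad(x\in\R^k).$$
\end{proposition}

We now describe the test. Apply this measurement to $7m$ copies and split the outcomes into seven batches of size $m$. Put
$$\theta:=\sqrt k/m,\qquad L:=\log(ek).$$
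A bar denotes a batch average. Each step uses fresh batches, and the test accepts if no step rejects.
\begin{itemize}
\item[$(S_1)$] Reject if $\max_{Q\in\mathcal Q_R}|\bar U_Q-\av Q_{h^0}|>\eta/2$.
\item[$(S_2)$] Put $\hat M:=\bar G$. Reject unless $x^\top\hat Mx\ge c_1\norm x_2^2$ for all $x$.
\item[$(S_3)$] From two batches form $T_1:=\bar Z^\top\bar Z'$. Reject if $T_1>\alpha_1\theta$.
\item[$(S_4)$] Split a batch into $\lceil8\log(100k)\rceil$ equal groups, discarding the remainder. Let $\hat u$ be the coordinatewise median of the group averages of $\hat M^{-1}Z$. Reject if $\norm{\hat u}_\infty>\alpha_2\sqrt{L/m}$.
\item[$(S_5)$] Put $\hat\nu_a:=\bar U_{P_a}-\mu_a(h^0)$. Reject if $\norm{\hat\nu}_2>\alpha_3\sqrt{k/m}$ or $\norm{\hat\nu}_\infty>\alpha_3\sqrt{L/m}$.
\item[$(S_6)$] From the last batch form $T_2:=\hat\nu^\top\hat M^{-1}\bar Z''$. Reject if $|T_2|>\alpha_4\theta$.
\end{itemize}

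\begin{remark}
The statistic $T_2$ is the estimate of $J$, and the first five steps restrict attention to alternatives for which its bias is negligible. The matrix $M$ depends on the unknown state, so we invert an estimate of it. Preconditioning a Stein statistic with an operator estimated from a held-out part of the sample, in place of its null counterpart, is a device of \citet{HSB24}. They apply it to the covariance operator of a Stein kernel. Here it makes the error $(\hat M-M)\Delta$ centered, so that a second moment controls it without a union bound.
\end{remark}

\begin{theorem}[Separation boundary]\label{thm:upper}
There are positive constants $\alpha_1,\dots,\alpha_4,\theta_0,C_*$, depending only on $(\beta,d,\ell)$, with the following property. Let $h,h^0\in\Theta$ and $\sqrt k/m\le\theta_0$. The test accepts with probability at least $0.9$ if $h=h^0$. It rejects with probability at least $0.9$ if $J\ge C_*\sqrt k/m$.
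\end{theorem}

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $\epsilon_0:=\min\{1/8,(\tanh\beta)/4\}$. For every family of terms satisfying $\mathbf{A_0}$ and every $0<\epsilon\le\epsilon_0$,
$$N_{\rm tr}(\epsilon)\ge\frac{\sqrt{k/V}}{32\,\epsilon^2}.$$
\end{theorem}

The two theorems and \eqref{eq:pinsker} give our main result.

\begin{corollary}\label{cor:main}
For every family of terms satisfying $\mathbf{A_0}$, every $\beta>0$ and every $0<\epsilon\le\epsilon_0^2/2$,
$$N_{\rm tr}(\epsilon)\asymp\frac{\sqrt k}{\epsilon^2},\qquad N_D(\epsilon)\asymp N_J(\epsilon)\asymp\frac{\sqrt k}{\epsilon}.$$
The upper bounds hold for all $\epsilon\le1$ and are attained by non-adaptive single-copy measurements.
\end{corollary}

\begin{remark}
If every qubit is acted on, then $n/\ell\le k\le Vn$, and the complexity in trace norm is $\Theta(\sqrt n/\epsilon^2)$. Measuring several copies jointly saves at most a constant factor, and a phase transition costs at most a constant factor.
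\end{remark}

\section{Discussion}\label{sec:disc}
We have found the optimal dependence on system size and accuracy for certifying Gibbs states of bounded-degree Hamiltonians with known terms. The question of \citet{Bluhm26} also concerns Hamiltonians without a degree bound and the dependence on $\beta$, and we do not settle those parts. Our constants come partly from approximation arguments and are not explicit in $\beta$.

The result concerns copies, not running time. The test needs local expectations of the null state, which can be hard to compute, and it measures groups of qubits within a copy jointly. It would be interesting to know whether single-qubit measurements attain the same rate, and whether the rate persists when both states are unknown.

\section{Proofs}
The auxiliary lemmas used below are in Appendix~\ref{sec:tech}.

\subsection{Proof of Proposition~\ref{pro:stein}}
Fix $h$ and $x$, and put $F:=\sum_ax_aP_a$, $\Psi:=\sum_ax_a\psi_a$ and $\Phi:=\sum_ax_a\Phi_a$.

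\medskip\noindent\emph{(i)} Shifting the contour gives $\int g(t-i)e^{it\omega}dt=e^{-\omega}\hat g(\omega)$. Hence $Y_A=e^{-H}X_Ae^{H}$, and $\av{X_AO}=\av{OY_A}$ for every $O$. Applying this to $OB_{a,A}$ and to $B_{a,A}O$ gives
\begin{equation}\label{eq:ibp}
\av{O\psi_a}=\sum_{A\in\mathcal A_a}\av{[O,X_A]B_{a,A}},\qquad
\av{\psi_aO}=\sum_{A\in\mathcal A_a}\av{B_{a,A}[O,Y_A]} .
\end{equation}
Taking $O=I$ shows $\av{\psi_a}=0$. Since $\rho_h$ is invariant under $\tau_t$, (i) follows. This argument is valid for all $h\in\R^k$.

\medskip\noindent\emph{(ii)} Take $O=\psi_b^\dagger$ in \eqref{eq:ibp}. The weights $|g(t)|$ and $|g(t-i)|$ integrate every exponential. So the Leibniz rule and Lemma~\ref{lem:LR}(b) bound $\norm{[\psi_b^\dagger,X_A]}$ and $\norm{[\psi_b^\dagger,Y_A]}$ by $C_sw_{ab}$ for $A\in\mathcal A_a$. By the Schur bound,
\begin{equation}\label{eq:Psi}
\norm\Psi_h+\norm{\Psi^\dagger}_h\le C_s\norm x_2 .
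\end{equation}
The norm $\norm\cdot_h$ is invariant under $\tau_t$. Therefore $\norm{\sum_ax_a\phi_a}_h\le C_s\norm\kappa_{L^1}\norm x_2$, which is (ii) once $s$ and $\kappa$ are fixed.

\medskip\noindent\emph{(iii)} We first choose $s$. Since $[P_a,A]=0$ for $A\notin\mathcal A_a$, \eqref{eq:ibp} gives
$$\av{F\Psi}=\sum_A\av{[F,A][F,A]^\dagger}+\sum_a\sum_{A\in\mathcal A_a}\sum_bx_ax_b\av{[P_b,X_A-A]B_{a,A}} .$$
Every $P_a$ anticommutes with some single-qubit Pauli, so Lemma~\ref{lem:faith} bounds the first sum below by $3c_2\norm x_2^2$ for a constant $c_2>0$. For $A\in\mathcal A_a$, the norm $\norm{[P_b,\tau_t(A)-A]}$ is at most $C|t|$, because $\norm{[H,A]}\le C$. It is also at most $Ce^{C|t|}w_{ab}^2$, by Lemma~\ref{lem:LR}(b). Taking the geometric mean and integrating against $g$ gives $\norm{[P_b,X_A-A]}\le C\sqrt s\,w_{ab}$, with $C$ independent of $s\le1$. We can thus fix $s$ so that
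\begin{equation}\label{eq:gns}
\operatorname{Re}\av{F\Psi}\ge2c_2\norm x_2^2 .
\end{equation}

Next we choose $\kappa$. Differentiate (i), using $\partial_b\rho_h=\mu_b\rho_h-\int_0^1\rho_h^{1-y}P_b\rho_h^y\,dy$. This gives $\av{\partial_b\phi_a}=\int_0^1\tr(\rho_h^{1-y}P_b\rho_h^y\phi_a)\,dy$. With $\bb(\omega):=\omega/(1-e^{-\omega})$, it follows that
$$\sum_{a,b}x_ax_b\av{\partial_b\phi_a}=\operatorname{Re}\int_0^1\tr(\rho_h^{1-y}F\rho_h^y\Phi)\,dy
=\operatorname{Re}\sum_{j,l}\lambda_j\frac{\hat\kappa(\omega)}{\bb(\omega)}F_{jl}\Psi_{lj}.$$
With $\hat\kappa/\bb$ replaced by $1$, the last sum is $\av{F\Psi}$. For $\delta>0$, Lemma~\ref{lem:filter} provides $\kappa$ with $|\hat\kappa/\bb-1|^2\le\delta^2\omega(1-e^{-\omega})$. By Cauchy--Schwarz, the replacement changes the sum by at most
$$\delta\Big(\sum_{j,l}(\lambda_j-\lambda_l)\,\omega\,|F_{jl}|^2\Big)^{1/2}\norm\Psi_h=\delta\,\av{[F,[H,F]]}^{1/2}\norm\Psi_h .$$
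(This use of the double commutator follows \citealp{FB69}.) The commutator $[P_a,[P_c,P_b]]$ vanishes unless $\dist(b,c)\le1$ and $\dist(a,b)\le2$. Hence $\norm{[F,[H,F]]}\le C\norm x_2^2$. By \eqref{eq:Psi} the change is at most $C\delta\norm x_2^2$, where $C$ does not depend on $\kappa$. Fix $\delta$ with $C\delta\le c_2$. Then \eqref{eq:gns} gives (iii) with $c_0=c_2$.

\medskip\noindent\emph{(iv)} Put $\phi_{a,0}(h):=\phi_a(h^{a,0})$ and $\phi_{a,r}(h):=\phi_a(h^{a,r})-\phi_a(h^{a,r-1})$ for $r\ge1$. The claims on support and dependence are immediate. Also $\phi_a(h^{a,k})=\phi_a(h)$, because other connected components do not affect the evolution of operators on $\Lambda(a,0)$. Written out,
$$\Phi_a=\sum_{A\in\mathcal A_a}\iint\kappa(t)\big[g(t')\,\tau_{t+t'}(A)\,\tau_t(B_{a,A})-g(t'-i)\,\tau_t(B_{a,A})\,\tau_{t+t'}(A)\big]\,dt'\,dt .$$
Lemma~\ref{lem:LR}(a) therefore gives $\norm{\phi_{a,r}}\le C_KK^{-r}$ on $[-\beta-1,\beta+1]^k$. By Duhamel's formula, every partial derivative of order $j$ of $\tau_t^h(O)$ has norm at most $(2|t|)^j\norm O$. So the derivatives of $\phi_{a,r}$ of order at most three are bounded by $C$. Comparing derivatives with finite differences of step $\sigma\le1/2$, we get on $\Theta$
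$$\norm{\partial_b\phi_{a,r}}+\norm{\partial_b\partial_c\phi_{a,r}}\le C_KK^{-r}\sigma^{-2}+C\sigma .$$
Take $\sigma=K^{-r/3}/2$. Since $K$ is arbitrary, (iv) follows. \qed

\subsection{Proof of Proposition~\ref{pro:lin}}
The derivative $\partial_b\phi_{a,r}$ vanishes for $r<\dist(a,b)$. So Proposition~\ref{pro:stein}(iv) with $K=V^4$ gives, on $\Theta$,
\begin{equation}\label{eq:deriv}
\norm{\partial_b\phi_a}\le Cw_{ab},\qquad \norm{\partial_b\partial_c\phi_a}\le Cw_{ab}w_{ac}.
\end{equation}
Let $\tilde\Delta_a:=\sum_bw_{ab}|\Delta_b|$, so that $\norm{\tilde\Delta}_p\le2\norm\Delta_p$ for all $p$. Taylor's formula gives
$$\Big\|\phi_a(h)-\phi_a(h^0)-\sum_b\Delta_b\,\partial_b\phi_a(h^0)\Big\|\le C\tilde\Delta_a^2 .$$
Take the expectation in $\rho_h$ and use $\av{\phi_a(h)}_h=0$. This gives $|\rr_a|\le C\tilde\Delta_a^2$, and (i) follows.

By \eqref{eq:deriv}, $\norm{\phi_a(h)-\phi_a(h^0)}\le C\tilde\Delta_a$. Then (ii) follows from Proposition~\ref{pro:stein}(ii) and Cauchy--Schwarz.

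Finally, \eqref{eq:deriv} gives $|M_{ab}-\av{\partial_b\phi_a(h)}_h|\le Cw_{ab}\norm\Delta_\infty$. Proposition~\ref{pro:stein}(iii) and the Schur bound yield $x^\top Mx\ge(c_0-C\norm\Delta_\infty)\norm x_2^2$. Take $c_1=c_0/4$ and $\delta_0$ small, and use $\norm u_2\ge\norm{M\Delta}_2-\norm\rr_2$ together with (i). \qed

\subsection{Proof of Proposition~\ref{pro:ident}}
Fix $a$ and $R\ge2$. Suppose that $|\av{O'}_h-\av{O'}_{h^0}|\le\eta'\norm{O'}$ for every $O'$ supported on $\Lambda(a,R)$. We show that $|\Delta_a|\le\delta_0$ for suitable constants $R$ and $\eta'$. Expanding $O'$ in Pauli strings then gives the proposition with $\eta=4^{-\ell V^R}\eta'$.

Let $O$ be supported on $\Lambda(a,1)$ with $\norm O\le1$. Since $\norm{[H,O]}\le C$,
\begin{equation}\label{eq:mom}
\sum_{j,l}(\lambda_j+\lambda_l)(1+\omega^2)|O_{lj}|^2\le C .
\end{equation}
Following the variational formula of \citet{Kos86}, define for $y\in\R$
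$$\mathcal F_h(X,y):=\av{X^\dagger X}_h+e^y\av{(O-X)(O-X)^\dagger}_h,\qquad \mathcal K_h(y):=\min_X\mathcal F_h(X,y).$$
Let $f(z):=1/(1+e^z)$. Completing the square in each matrix element gives
$$\mathcal K_h(y)=\sum_{j,l}\lambda_jf(\omega-y)|O_{lj}|^2,\qquad
\mathcal F_h(X,y)-\mathcal K_h(y)=\sum_{j,l}(\lambda_j+e^y\lambda_l)\,|X_{lj}-f(\omega-y)O_{lj}|^2 .$$

Fix $y_0\ge1$ and $\zeta>0$. Fourier transforms of compactly supported continuous functions are dense in $C_0(\R)$. So there is such a function $\chi$ with $|\hat\chi(z)-f(z)|\le\zeta(1+|z|)$ for all $z$. For $|y|\le y_0$, let $X:=\int\chi(t)e^{-ity}\tau^h_t(O)\,dt$. By \eqref{eq:mom}, $\mathcal F_h(X,y)\le\mathcal K_h(y)+C_{y_0}\zeta^2$. Replacing $h$ by $h^{a,R}$ in the definition of $X$ changes $X$ by at most $C_\chi2^{-R}$ in norm, by Lemma~\ref{lem:LR}(a). The new operator is supported on $\Lambda(a,R)$ and has norm at most $\norm\chi_{L^1}$. Use it as a competitor for $\mathcal K_{h^0}(y)$, and then exchange the roles of $h$ and $h^0$. We obtain
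\begin{equation}\label{eq:K}
\sup_{|y|\le y_0}|\mathcal K_h(y)-\mathcal K_{h^0}(y)|\le C_{y_0}\zeta^2+C_{y_0,\chi}(2^{-R}+\eta').
\end{equation}

Direct integration shows that
$$\omega=y_0-\int_{-y_0}^{y_0}f(\omega-y)\,dy+\log\frac{1+e^{\omega-y_0}}{1+e^{-\omega-y_0}} .$$
The last term is at most $\log(1+e^{|\omega|-y_0})\le C(1+\omega^2)/y_0$ in absolute value. Multiply by $\lambda_j|O_{lj}|^2$, sum, and use \eqref{eq:mom}:
$$\Big|\av{O^\dagger[H(h),O]}_h-y_0\av{O^\dagger O}_h+\int_{-y_0}^{y_0}\mathcal K_h(y)\,dy\Big|\le C/y_0 .$$
The same holds for $h^0$. Moreover, $O^\dagger[H(h^0),O]$ is supported on $\Lambda(a,2)$ and has norm at most $C$. Subtract the two estimates and use \eqref{eq:K}. Given $\delta>0$, choosing $y_0$, $\zeta$, $R$ and $\eta'$ in this order gives
$$|\av{O^\dagger[H(\Delta),O]}_h|\le\delta\quad\text{for all such }O.$$
By polarization, $|\av{O_1^\dagger[H(\Delta),O_2]}_h|\le4\delta\norm{O_1}\norm{O_2}$ for all $O_1,O_2$ supported on $\Lambda(a,1)$. Take $O_2=A\in\mathcal A_a$ anticommuting with $P_a$, and $O_1=[H(\Delta),A]$. Lemma~\ref{lem:faith} gives $\Delta_a^2\le C\delta$. It remains to take $\delta=\delta_0^2/C$. \qed

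\subsection{Proof of Proposition~\ref{pro:meas}}
An \emph{item} $i$ consists of a center $a_i$, a radius $r_i$ and a Hermitian operator $O_i$ supported on $\Lambda(a_i,r_i)$. We use three kinds:
\begin{itemize}
\item $\phi_{a,r}(h^0)$, with center $a$ and radius $r$;
\item $\partial_b\phi_{a,r}(h^0)$ for $\dist(a,b)\le r$, with center $a$ and radius $r$;
\item each $Q\in\mathcal Q_R$, with one admissible center and radius $R$.
\end{itemize}
At most $C_0V^r$ items have a given center and radius $r$, for a constant $C_0\ge1$.

Distinct items $i,j$ \emph{conflict} if $\dist(a_i,a_j)\le r_i+r_j+1$. Let $\mathcal B_i$ be the set of items that conflict with $i$ and have radius at least $r_i$. Activate the items independently, with probabilities $q_i:=V^{-11r_i}/(4C_0V)$. \emph{Select} $i$ if it is active and no item of $\mathcal B_i$ is active. This is a multiscale version of the hard-core thinning of \citet{Mat60}. Selected items do not conflict, so their supports are disjoint and we can measure all of them. Let $\pi_i$ be the probability that $i$ is selected. Let $W_i$ be the measured eigenvalue divided by $\pi_i$ if $i$ is selected, and $0$ otherwise. Then $\E W_i=\av{O_i}_h$.

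The set $\mathcal B_i$ has at most $C_0V^{3r+1}$ items of radius $r$, so
\begin{equation}\label{eq:block}
\sum_{j\in\mathcal B_i,\;r_j=r}q_j\le\tfrac14V^{-8r},\qquad\sum_{j\in\mathcal B_i}q_j\le\tfrac12 .
\end{equation}
Hence $\pi_i\ge q_i/2$ and $|W_i|\le CV^{11r_i}\norm{O_i}$. We claim that
\begin{equation}\label{eq:cov}
\big|\E W_iW_j-\av{O_iO_j}_h\big|\le CV^{11(r_i+r_j)}\norm{O_i}\norm{O_j}\,w_{a_ia_j}.
\end{equation}
If $i=j$, then $\E W_i^2=\av{O_i^2}_h/\pi_i$, and \eqref{eq:cov} holds. If $i$ and $j$ conflict, then $W_iW_j=0$ and $w_{a_ia_j}\ge V^{-2(r_i+r_j+1)}$, so it holds again. In the remaining case,
$$\E W_iW_j=\av{O_iO_j}_h\prod_{l\in\mathcal B_i\cap\mathcal B_j}(1-q_l)^{-1}.$$
Every $l\in\mathcal B_i\cap\mathcal B_j$ satisfies $\dist(a_i,a_j)\le4r_l+2$. By \eqref{eq:block}, the product exceeds $1$ by at most $2\sum_{l\in\mathcal B_i\cap\mathcal B_j}q_l\le V^4w_{a_ia_j}$. This proves \eqref{eq:cov}.

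Let $Z_a$ be the sum over $r$ of the outputs for $\phi_{a,r}(h^0)$. Let $G_{ab}$ be the corresponding sum for $\partial_b\phi_{a,r}(h^0)$, and let $U_Q$ be the output for $Q$. The means are as stated. The deterministic bounds follow from Proposition~\ref{pro:stein}(iv) with $K=V^{13}$. Summing \eqref{eq:cov} over radii gives $|\E Z_aZ_b-\av{\phi_a(h^0)\phi_b(h^0)}_h|\le Cw_{ab}$. The Schur bound and Proposition~\ref{pro:lin}(ii) complete the proof. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}
Note that $1/m\le\theta$ and $L/m\le2\theta$. We choose $\theta_0\le1$ last, and no other constant depends on it. We begin with five estimates, each of which holds with probability at least $0.99$. By Hoeffding's inequality and a union bound,
\begin{align}
&|\bar U_Q-\av Q_h|\le C\sqrt{L/m}\quad\text{for all }Q\in\mathcal Q_R,\label{eq:e1}\\
&|\hat M_{ab}-M_{ab}|\le Cw_{ab}\sqrt{L/m}\quad\text{for all }a,b.\label{eq:e2}
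\end{align}
Since $\norm{G\Delta}_2\le C\norm\Delta_2$ always, Markov's inequality gives
\begin{equation}\label{eq:e3}
\norm{(\hat M-M)\Delta}_2\le C\norm\Delta_2/\sqrt m .
\end{equation}
Suppose that $\norm\Delta_2\le1$, and condition on any $\hat M$ that passes $(S_2)$, so that $\norm{\hat M^{-1}}\le1/c_1$. Then $\Var(x^\top\hat M^{-1}Z)\le C\norm x_2^2$ for all $x$. In each coordinate, a group average in $(S_4)$ lies within $C\sqrt{L/m}$ of its mean with probability at least $3/4$. By Hoeffding's inequality the median does so except with probability $1/(100k)$. Thus
\begin{equation}\label{eq:e4}
\norm{\hat u-\hat M^{-1}u}_\infty\le C\sqrt{L/m}.
\end{equation}
Conditioning also on $\hat\nu$, Chebyshev's inequality gives
\begin{equation}\label{eq:e5}
|T_2-\hat\nu^\top\hat M^{-1}u|\le C\norm{\hat\nu}_2/\sqrt m .
\end{equation}
We also need the moments of $T_1$. The covariance matrix $\Sigma$ of $Z$ satisfies $\norm\Sigma\le C(1+\norm\Delta_2^2)$ and $\tr\Sigma\le Ck$. So, for every $h$,
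\begin{equation}\label{eq:T1}
\E T_1=\norm u_2^2,\qquad\Var T_1=\frac{2u^\top\Sigma u}m+\frac{\tr\Sigma^2}{m^2}\le C(1+\norm\Delta_2^2)\Big(\frac{\norm u_2^2}m+\theta^2\Big).
\end{equation}

\medskip\noindent\emph{Type-I error.} Let $h=h^0$, so that $u=0$. For small $\theta_0$, steps $(S_1)$ and $(S_2)$ pass by \eqref{eq:e1}, \eqref{eq:e2} and Proposition~\ref{pro:lin}(iii). We choose $\alpha_1$ by \eqref{eq:T1} and Chebyshev's inequality, and $\alpha_2$ by \eqref{eq:e4}. We choose $\alpha_3$ by \eqref{eq:e1} and Markov's inequality, using $\E\norm{\hat\nu}_2^2\le Ck/m$. Finally we choose $\alpha_4$ by \eqref{eq:e5}. Each step then rejects with probability at most $0.01$, or $0.02$ for $(S_5)$.

\medskip\noindent\emph{Type-II error.} We distinguish four cases, with constants $C_1,C_2$ to be chosen.

\smallskip\noindent\emph{Case 1: $\norm\Delta_\infty>\delta_0$.} By Proposition~\ref{pro:ident} and \eqref{eq:e1}, step $(S_1)$ rejects with probability at least $0.99$.

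\smallskip\noindent\emph{Case 2: $\norm\Delta_\infty\le\delta_0$ and $z:=\norm\Delta_2^2\ge C_1\theta$.} By Proposition~\ref{pro:lin}(iii), $\E T_1\ge c_1^2z$, which exceeds $2\alpha_1\theta$ for large $C_1\ge1$. By \eqref{eq:T1},
$$\frac{\Var T_1}{(\E T_1)^2}\le C(1+z)\Big(\frac\theta z+\frac{\theta^2}{z^2}\Big)\le C\Big(\frac1{C_1}+\theta\Big).$$
For large $C_1$ and small $\theta_0$, step $(S_3)$ rejects with probability at least $0.99$.

\smallskip
From now on $\norm\Delta_2^2<C_1\theta\le1$. We may assume that $(S_2)$ passes, and we work on the event \eqref{eq:e3}. Since $u=-M\Delta+\rr$,
\begin{equation}\label{eq:dec}
\hat M^{-1}u=-\Delta+e_1+e_2,\qquad e_1:=\hat M^{-1}(\hat M-M)\Delta,\qquad e_2:=\hat M^{-1}\rr .
\end{equation}
Here $\norm{e_1}_2\le C\norm\Delta_2/\sqrt m$. By Proposition~\ref{pro:lin}(i), $\norm{e_2}_2\le C\norm\Delta_2\norm\Delta_\infty\le\norm\Delta_\infty/2$ for small $\theta_0$.

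\smallskip\noindent\emph{Case 3: $\norm\Delta_\infty\ge C_2\sqrt{L/m}$.} By \eqref{eq:dec} and \eqref{eq:e4}, $\norm{\hat u}_\infty\ge\norm\Delta_\infty/2-C\sqrt{L/m}$. For large $C_2$, the test rejects with probability at least $0.98$.

\smallskip\noindent\emph{Case 4: $\norm\Delta_\infty<C_2\sqrt{L/m}$.} We may assume that $(S_5)$ passes. Then
$$|\hat\nu^\top e_1|\le C\sqrt{k/m}\,\sqrt{\theta/m}=C\theta^{3/2}.$$
Lemma~\ref{lem:lp} gives a constant $p\in(1,2)$ with $\norm{\hat M^{-1}}_{p\to p}\le C$. Let $p'>2$ be the conjugate exponent. By Proposition~\ref{pro:lin}(i),
$$\norm{e_2}_p\le C\norm\Delta_{2p}^2\le C\norm\Delta_2^{2/p}\norm\Delta_\infty^{2/p'}\le C\theta^{1/p}(L/m)^{1/p'} .$$
Also $\norm{\hat\nu}_{p'}\le\alpha_3k^{1/p'}\sqrt{L/m}$. Using H\"older's inequality and $1/m=\theta/\sqrt k$,
$$|\hat\nu^\top e_2|\le C\theta^{3/2}\,L^{1/2+1/p'}\,k^{1/(2p')-1/4}\le C\theta^{3/2},$$
because the exponent of $k$ is negative. Combine these bounds with \eqref{eq:dec} and \eqref{eq:e5}. Outside an event of probability $0.02$, acceptance implies
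$$|\xi|\le C_3\theta,\qquad\text{where }\xi:=-\hat\nu^\top\Delta$$
and $C_3$ is a constant.

It remains to bound the unconditional probability of this last event. By \eqref{eq:J}, $\xi$ is an average of $m$ i.i.d.\ variables with mean $J$. Each is bounded by $C\sqrt k\norm\Delta_2\le Cm\theta^{3/2}$. Let $\sigma^2:=\Var\xi$, and suppose that $J\ge C_*\theta$ with $C_*\ge2C_3$. If $\sigma\le J/20$, Chebyshev's inequality gives $\Pr(|\xi|\le C_3\theta)\le4\sigma^2/J^2\le0.01$. If $\sigma>J/20$, the Berry--Esseen theorem gives
$$\Pr(|\xi|\le C_3\theta)\le\frac{C_3\theta+C\theta^{3/2}}\sigma\le\frac C{C_*},$$
which is at most $0.01$ for large $C_*$. So the test accepts with probability at most $0.03$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
We reduce to the lower bound for product distributions \citep{CDKS17,DDK19}, and recall the argument. Choose $k'\ge k/V$ terms with disjoint supports, say $P_1,\dots,P_{k'}$. Let $h^0=0$ and $t:=4\epsilon/\sqrt{k'}\le\tanh\beta$. For $\sigma\in\{\pm1\}^{k'}$, the state $\rho_\sigma:=2^{-n}\prod_{a\le k'}(I+t\sigma_aP_a)$ equals $\rho_h$ for some $h\in\Theta$. All these states are scalar on the joint eigenspaces of $P_1,\dots,P_{k'}$. Nothing is therefore lost by measuring these terms on every copy. The outcomes are independent signs $\xi_a$, with mean $t\sigma_a$ under $\rho_\sigma$ and mean $0$ under the null.

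We first check the separation. Put $y:=k'^{-1/2}$ and $\Xi:=y\sum_a\sigma_a\xi_a$. Under the null, $\E\sin\Xi=0$. Under $\rho_\sigma$, $\E e^{i\Xi}=(\cos y+it\sin y)^{k'}$. Its modulus is at least $(1-y^2/2)^{k'}\ge1/2$. Its argument $k'\arctan(t\tan y)$ lies in $[\pi\epsilon,7\epsilon]\subset[0,\pi/2]$. Hence $\E\sin\Xi\ge\epsilon$, and $\norm{\rho_\sigma-\rho_{h^0}}_1\ge\epsilon$.

For $N$ copies and uniform $\sigma$, the $\chi^2$-divergence of the mixture from the null satisfies
$$1+\chi^2=\E_{\sigma,\sigma'}\prod_a(1+t^2\sigma_a\sigma'_a)^N\le(\cosh Nt^2)^{k'}\le e^{128N^2\epsilon^4/k'} .$$
If $N\le\sqrt{k'}/(32\epsilon^2)$, then $\chi^2\le e^{1/8}-1$ and the total variation distance is less than $1/3$. The two error probabilities cannot then both be at most $1/3$. \qed

\appendix
\section{Technical results}\label{sec:tech}
The first lemma is a form of the Lieb--Robinson bound \citep{LR72,NS06}.

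\begin{lemma}\label{lem:LR}
Let $h\in[-\beta-1,\beta+1]^k$.
\begin{itemize}
\item[(a)] If $O$ is supported on $\Lambda(a,1)$, then for all $K\ge1$ and $r\ge0$,
$$\norm{\tau_t^h(O)-\tau_t^{h^{a,r}}(O)}\le C_Ke^{C_K|t|}K^{-r}\norm O .$$
\item[(b)] If $O$ and $O'$ are supported on $\Lambda(a,0)$ and $\Lambda(b,0)$, then
$$\norm{[\tau^h_t(O),\tau^h_{t'}(O')]}\le Ce^{C(|t|+|t'|)}w_{ab}^2\norm O\norm{O'} .$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $f_b(t):=\sup_{|t'|\le t}\norm{[\tau_{t'}^{h^{a,r}}(P_b),O]}$ for $t\ge0$. The Lieb--Robinson integral inequality reads
$$f_b(t)\le f_b(0)+2(\beta+1)\sum_{c:\,\dist(b,c)=1}\int_0^tf_c(t')\,dt'.$$
Here $f_b(0)\le2\norm O$, and $f_b(0)=0$ if $\dist(a,b)>2$. Put $v:=2(\beta+1)d$. Iterating gives, for every $K'\ge1$,
$$f_b(t)\le2\norm O\sum_{j\ge\max\{0,\dist(a,b)-2\}}\frac{(vt)^j}{j!}\le2\norm O\,K'^{\,2-\dist(a,b)}e^{K'vt}.$$
By Duhamel's formula, the left side of (a) is at most $(\beta+1)|t|\sum_{b:\,\dist(a,b)>r}f_b(|t|)$. Taking $K'=2KV$ proves (a).

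Part (b) is trivial if $\dist(a,b)\le1$. Otherwise apply (a) at time $t-t'$, with $r=\dist(a,b)-2$ and $K=V^4$. The truncated evolution of $O$ commutes with $O'$.
\end{proof}

Lower bounds of the following kind appear in \citet{AAKS21}, \citet{BLMT24} and \citet{CAN25}.

\begin{lemma}\label{lem:faith}
For $h\in\Theta$, $x\in\R^k$ and a single-qubit Pauli $A$, the operator $O:=[H(x),A]$ satisfies
$$\av{O^\dagger O}_h=\av{OO^\dagger}_h\ge c\sum_{a:\,P_aA=-AP_a}x_a^2 .$$
\end{lemma}
\begin{proof}
The operator $O=2\sum_{a:\,P_aA=-AP_a}x_aP_aA$ is anti-Hermitian. It is supported on a set $\Omega$ of at most $\ell V$ qubits, and the $P_aA$ are distinct Pauli strings up to phases. It therefore suffices to bound below the least eigenvalue $\lambda_-$ of the marginal of $\rho_h$ on $\Omega$. The largest eigenvalue satisfies $\lambda_+\ge2^{-\ell V}$. Let $\mathcal U$ be a unitary on $\Omega$ that swaps two corresponding eigenvectors and fixes the rest of an eigenbasis. By data processing,
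$$(\lambda_+-\lambda_-)\log(\lambda_+/\lambda_-)\le D(\mathcal U\rho_h\mathcal U^\dagger\|\rho_h)=\av{\mathcal U^\dagger H\mathcal U-H}_h\le2\beta\ell V^2 .$$
Hence $\lambda_-\ge c$.
\end{proof}

\begin{lemma}\label{lem:filter}
Let $\bb(\omega)=\omega/(1-e^{-\omega})$. For every $\delta>0$ there is a function $\kappa$, equal to a polynomial times a Gaussian, such that $|\hat\kappa(\omega)/\bb(\omega)-1|^2\le\delta^2\omega(1-e^{-\omega})$ for all $\omega\in\R$.
\end{lemma}
\begin{proof}
Put $f_0:=e^{-\omega^2}/\sqrt\bb$ and $f_1:=(\bb-e^{-\omega^2})/(\omega\sqrt\bb)$. Since $\bb$ is smooth and positive with $\bb(0)=1$, the function $f_1$ is continuous. It tends to $0$ at $\pm\infty$. Also $0<f_0\le e^{-\omega^2+|\omega|/2}$.

Polynomial multiples of $f_0$ are dense in $C_0(\R)$. Indeed, if a finite measure $\varrho$ annihilates them, then the Fourier transform of $f_0\varrho$ is entire and all its derivatives vanish at $0$, so $\varrho=0$. Choose a polynomial $\mathsf q$ with $|\mathsf qf_0-f_1|\le\delta$, and define $\kappa$ by $\hat\kappa:=e^{-\omega^2}(1+\omega\mathsf q)$. Then $\hat\kappa/\bb-1=\omega(\mathsf qf_0-f_1)/\sqrt\bb$, and $\omega^2/\bb=\omega(1-e^{-\omega})$.
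\end{proof}

\begin{lemma}\label{lem:lp}
There is a constant $p\in(1,2)$ such that every $\hat M$ that passes $(S_2)$ satisfies $\norm{\hat M^{-1}}_{p\to p}\le C$.
\end{lemma}
\begin{proof}
By Proposition~\ref{pro:meas} and the Schur bound, the norms of $\hat M$ on $\ell_1$ and $\ell_2$ are at most a constant $C'\ge2c_1$. Let $\gamma:=c_1/C'^2$. Then
$$\norm{I-\gamma\hat M}_{2\to2}^2\le1-c_1^2/C'^2,\qquad\norm{I-\gamma\hat M}_{1\to1}\le2 .$$
By the Riesz--Thorin theorem, $\norm{I-\gamma\hat M}_{p\to p}\le1-c$ for some $p<2$ depending only on $c_1/C'$. The Neumann series $\hat M^{-1}=\gamma\sum_{j\ge0}(I-\gamma\hat M)^j$ gives the claim.
\end{proof}

\end{document}
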